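\documentclass[12pt]{amsart}
\usepackage{times,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{corc}{Corollary C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\rrr{\mathbb{R}}
\def\ex{\mathbb{E}}
\def\on{\mathrm{O}(n)}
\def\tr{\operatorname{tr}}
\def\vol{\operatorname{vol}}
\def\dist{\operatorname{dist}}
\def\avg{\operatorname*{avg}}
\def\Rm{\mathrm{Rm}}
\def\Ric{\mathrm{Ric}}
\def\co{\colon\thinspace}
\def\eps{\epsilon}

\begin{document}

\title{Brownian holonomy and orbifold finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let parallel transport around the short Brownian loops of a closed Riemannian orbifold satisfy a single inequality, which can be read off from heat traces. Then the orbifold has uniformly controlled local coordinates. With a bound on the volume and on one value of the scalar heat trace, this gives a finiteness theorem which assumes nothing about curvature, diameter or local groups.

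It follows that, in every dimension, the spectra of the connection Laplacian on finitely many tensor bundles determine a closed Riemannian orbifold up to finitely many orbifold diffeomorphism types. The spectra on all tensor bundles determine it up to a smoothly compact family.
\end{abstract}

\maketitle

\section{Introduction}

The classical finiteness theorems of Riemannian geometry begin with a bound on curvature. Cheeger required two-sided bounds \cite{cheeger}, and Grove, Petersen and Wu only a lower bound \cite{gpw}. Harvey extended the latter result to orbifolds, and deduced that Laplace isospectral orbifolds with a common lower bound on sectional curvature have finitely many orbifold homeomorphism types \cite{harvey}.

In that statement the curvature bound has to be supplied from outside the spectrum. It is desirable to have a theorem in which every hypothesis can be heard. The present work obtains one by listening to tensors as well as to functions.

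Throughout, orbifolds are effective, connected and closed, of dimension $n \geq 2$. The \emph{$k$--th spectrum} of a Riemannian orbifold $O$ is the spectrum of $\nabla^*\nabla$ on $(T^*O)^{\otimes k}$, so that the zeroth spectrum is the usual one. Write $Z_k(t)$ for the corresponding heat trace. For a real polynomial $p(\theta) = \sum c_k \theta^k$, put
$$W_p(t) = \sum c_k Z_k(t).$$
By the Feynman--Kac formula, $W_p(t)$ is the integral of $p(\tr A)$ over the Brownian loops of duration $t$, where $A \in \on$ is the holonomy of the loop.

\begin{thma}
Let $\Lambda, v > 0$, and let $p$ be a polynomial which is non-negative on $[-n,n]$ and has a zero of order exactly $n$ at $\theta = n$. The class of Riemannian $n$--orbifolds satisfying
$$\vol O \geq v, \qquad Z_0(1) \leq \Lambda, \qquad W_p(t) \leq \Lambda t^{3n/2} \quad (0 < t \leq 1)$$
has only finitely many members up to orbifold diffeomorphism.

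Furthermore, the diameter, the orders of the local groups and $\int |\Rm|^{2n}$ are uniformly bounded on this class.
\end{thma}

Every orbifold belongs to such a class. The polynomial need only be chosen to vanish to high order at the \emph{singular traces} of the orbifold, by which is meant the traces of the non-trivial elements of its local groups. These are finite in number, and are all less than $n$.

The question of how far the zeroth spectrum constrains a manifold has a long history. Osgood, Phillips and Sarnak showed that isospectral sets of surfaces are smoothly compact \cite{ops}. In dimension three, Anderson \cite{anderson} and Brooks, Perry and Petersen \cite{bpp} obtained compactness under additional geometric hypotheses, and Anderson's hypothesis has recently been removed by Li, Wu and Zhou \cite{lwz}. In arbitrary dimension, finiteness was shown under a lower curvature bound in \cite{bpp}, and compactness under two-sided bounds by Zhou \cite{zhou}.

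For orbifolds, Stanhope bounded the local groups in the presence of a lower bound on Ricci curvature \cite{stan}. Under a lower bound on sectional curvature, finiteness was shown by Proctor and Stanhope in dimension two \cite{procstan}, by Proctor for isolated singularities \cite{proc}, and by Harvey in general. The results for manifolds rest on the heat invariants, and here orbifolds present a particular difficulty. The singular strata contribute their own terms to the heat expansion \cite{dggw}, and these can mask the curvature terms. Spectra on forms have been used to separate the two in low codimension \cite{gittins}. Theorem A allows the strata to be dealt with in all codimensions at once.

\begin{thmb}
Let $O$ be a Riemannian $n$--orbifold with $d$ singular traces. The Riemannian orbifolds having the same $k$--th spectrum as $O$ for all $k \leq n(2d+1)$ belong to only finitely many orbifold diffeomorphism types.
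\end{thmb}

No assumption is made on the curvature or on the singularities of the competing orbifolds. When all of the spectra are used, the metric is controlled as well.

\begin{corc}
The set of Riemannian orbifolds having the same $k$--th spectrum as $O$ for every $k$ is compact in the smooth topology.
\end{corc}

Sunada's examples \cite{sunada} share all of these spectra, so finiteness cannot be improved to uniqueness. It should also be said that whether the zeroth spectrum alone suffices in Theorem B is not settled here.

The closest precedent for the method is Br\"uning's compactness theorem for potentials which are isospectral at several values of a coupling constant \cite{bruning}. Tensor powers take the place of the coupling constant. The inequality $W_p \geq 0$ for $p = n - \theta$ is a case of the trace inequality of Hess, Schrader and Uhlenbrock \cite{hsu80}. The non-injective coordinates used below are modelled on the weak harmonic charts of Petersen, Wei and Ye \cite{pwy}, and the final smoothing is Yang's \cite{yang}. The main point of the proof is to use $W_p(t)$ at each positive time, and not just its expansion at zero. A region of very small volume is almost invisible to a curvature integral, but it carries as many Brownian loops as any other region of the same diameter.

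\section{Preliminaries}

\subsection{Patches}

Write $B_r$ for the ball of radius $r$ about the origin in $\rrr^n$, and $g_0$ for the Euclidean metric. If $D$ is a ball, then $\lambda D$ is the concentric ball with $\lambda$ times the radius. For a tensor $T$ on a ball of radius $r$, the \emph{scaled norm} is
$$\|T\|_r = \sup |T| + r \sup |\partial T| + r^{5/4} [\partial T]_{1/4},$$
where $[\,\cdot\,]_{1/4}$ is the H\"older seminorm. The unscaled norm is that of $C^{1,1/4}$.

\begin{definition}
A \emph{patch} is a map $\phi \co U \to O$, with $U \subset \rrr^n$ open, which is locally the composition of an open embedding into an orbifold chart with the projection of that chart. An \emph{$(r,\eta)$--patch at $x$} is a patch $\phi \co B_r \to O$ with $\phi(0) = x$ and $\|\phi^* g - g_0\|_r \leq \eta$. It is \emph{harmonic} if the coordinate functions are harmonic for $\phi^*g$.
\end{definition}

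It will always be assumed that $\eta \leq 1/100$. A patch need not be injective, and there is no a priori bound on its multiplicity. The existence of patches therefore says nothing about volume or local groups. For a fixed orbifold and a fixed $\eta$, normal coordinates provide $(r,\eta)$--patches at all points once $r$ is small.

A shortest path from $x$ of length less than $r/2$ lifts through an $(r,\eta)$--patch at $x$. Other patches can be lifted in the same way.

\begin{lemma}\label{l:lift}
Let $D \subset \rrr^n$ be open and convex, with $z \in D \subset B(z,1/5)$. Let $\Phi \co D \to O$ be a patch with $\Phi^*g \leq 2g_0$, and let $\phi$ be a $(1,\eta)$--patch at $\Phi(z)$. Then there is a local isometry $\tau \co (D,\Phi^*g) \to (B_{1/2},\phi^*g)$ with $\tau(z) = 0$ and $\phi \circ \tau = \Phi$.
\end{lemma}

\begin{proof}
The compatibility of charts gives $\tau$ near $z$. Suppose that it has been continued along a segment from $z$, up to but not including $w$. By the bound on lengths, it has a limit $w' \in B_{1/3}$ at $w$. Near $w$ and $w'$ the two patches are embeddings into one chart, so along the end of the segment $\tau$ is given by an element of the group of that chart. It therefore extends over $w$. Continuation is unique and $D$ is simply connected, so $\tau$ is defined on all of $D$.
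\end{proof}

\subsection{Holonomy measures}

The orthonormal frame bundle of $O$ is a closed manifold, and its horizontal Laplacian generates Brownian motion on $O$ together with stochastic parallel transport. The generator on functions is $\Delta = -\nabla^*\nabla$. A general reference is \cite{hsu}.

For regular points $x$ and $y$, let $\mu^t_{x,y}$ be the law of parallel transport along the Brownian bridge of duration $t$ from $x$ to $y$, multiplied by the heat kernel $h_t(x,y)$. This is a measure on the isometries $T_xO \to T_yO$. By the Feynman--Kac formula its moments are the heat kernels on tensors, and so it depends continuously on $x$ and $y$. Taking traces gives
\begin{equation}\label{e:fk}
W_p(t) = \int_O \int p(\tr A) \, d\mu^t_{x,x}(A) \, dx .
\end{equation}
Compare \cite[Section 8]{bp}.

For a domain $B$ in a Riemannian manifold, define $\mu^{B,t}_{x,y}$ in the same way from the motion killed at $\partial B$. Its mass is the Dirichlet heat kernel $h^B_t(x,y)$, and it increases with $B$. A patch $\phi$ carries Brownian motion to Brownian motion, up to the time of exit. Hence, if $x = \phi(x_1)$ is regular and $x_1, \ldots, x_N \in B$ are distinct preimages of $x$, then for any $p \geq 0$
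\begin{equation}\label{e:dominate}
\int p(\tr A) \, d\mu^t_{x,x} \geq \sum_{j=1}^N \int p\big(\tr (\gamma_j^{-1} A)\big) \, d\mu^{B,t}_{x_1,x_j}, \qquad \gamma_j = d\phi_{x_j}^{-1} d\phi_{x_1}.
\end{equation}

Let $B = B_1$ carry a metric with $\frac12 g_0 \leq g \leq 2g_0$. Aronson's estimates \cite{aronson} state that, with constants depending only on $n$,
\begin{equation}\label{e:aronson}
h^B_t(x,y) \leq C t^{-n/2} e^{-|x-y|^2/Ct}, \quad\text{and}\quad h^B_t \geq c \ \text{ on } \tfrac34 B \times \tfrac34 B \ \text{ for } \tfrac13 \leq t \leq 1 .
\end{equation}
By the maximum principle it follows that, if $B' \subset B$ and $y \in B'$ is at distance at least $\rho \geq \sqrt t$ from $\partial B'$, then
\begin{equation}\label{e:exit}
h^B_t(x,y) - h^{B'}_t(x,y) \leq C t^{-n/2} e^{-\rho^2/Ct}.
\end{equation}

In a coordinate ball, parallel transport will be regarded as a matrix.

\begin{lemma}\label{l:moments}
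Let $g$ be a smooth metric on the closure of $B = B_1$, with $\frac12 g_0 \leq g \leq 2g_0$ and $\|\partial g\|_{C^{0,1/4}} \leq a \leq 1$. Then for $q \geq 2$, $t \leq 1$ and $x,y \in B$,
$$\int |A - I|^q \, d\mu^{B,t}_{x,y} \leq C(n,q) \, a^q t^{-n/2}.$$
\end{lemma}

\begin{proof}
Let $\omega$ be the $\rrr^n$--valued one-form with $\nabla^*\nabla\omega = 0$ which agrees with the coordinate coframe $dx$ on $\partial B$. Since $\|\nabla dx\|_{C^{0,1/4}} \leq Ca$, the energy estimate and the inequalities of Kato and Poincar\'e give $\|\omega - dx\|_{L^2} \leq Ca$. The Schauder estimate for systems in divergence form then gives $|\omega - dx| + |\nabla\omega| \leq Ca$.

Let $X_s$ be Brownian motion from $x$, and let $A_s$ be the transport along it. Up to the time of exit, $\omega_{X_s} A_s$ is a martingale with quadratic variation at most $Ca^2s$. By the Burkholder--Davis--Gundy inequality,
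$$\int_B \int |A - I|^q \, d\mu^{B,t/2}_{x,z} \, dz \leq C a^q .$$
Now split a bridge from $x$ to $y$ at its midpoint $z$, and use $|A_2A_1 - I| \leq C(|A_1 - I| + |A_2 - I|)$. For each of the two terms, apply the last estimate to the relevant half, reversed if necessary, and bound the mass of the other half by $Ct^{-n/2}$.
\end{proof}

\subsection{Small times}

Let $a_j(O)$ be the integral over $O$ of the $j$--th local heat invariant of the scalar Laplacian. It is the coefficient that would appear in the heat expansion if the singular strata made no contribution. The next lemma shows that a suitable polynomial suppresses them.

\begin{lemma}\label{l:expansion}
Let $q \geq 1$ be an integer and $b \in \rrr$. Suppose that $p - b$ vanishes to order at least $q$ at $n$, and that $p$ vanishes to order at least $2q$ at each singular trace of $O$. Then, as $t \to 0$,
$$W_p(t) = b \, (4\pi t)^{-n/2} \sum_{j < 2q} a_j(O) t^j + O(t^{2q - n/2}).$$
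Also, $\int |A - I|^{2q} \, d\mu^t_{x,x} = O(t^{2q-n/2})$ at each regular point $x$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $O$. By a partition of unity, one may work in a compact subset of a linear chart $(\tilde U, \Gamma)$. There $\mu^t_{x,x}$ is the sum over $\gamma \in \Gamma$ of the measures $\mu^{\tilde U,t}_{x,\gamma x}$, composed with $d\gamma^{-1}$, up to a positive measure of mass $O(t^\infty)$.

Fix $\gamma$ and $x$, and let $\rho = \sqrt t + \dist(x,\gamma x)$. There is a fixed point $z$ of $\gamma$ within $C\rho$ of $x$; if $\gamma = 1$, take $z = x$. Let $D_k$ be the geodesic ball about $z$ of radius $\rho_k = 2^k C' \rho$, with $C'$ chosen so that $x, \gamma x \in \frac12 D_0$. Use only those $k$ for which $\rho_k$ is less than a small fixed radius. The paths which leave all of these balls have mass $O(t^\infty)$.

In normal coordinates at $z$, the map $\gamma$ is linear and orthogonal. If $\gamma \neq 1$, then $|p(\tr (d\gamma^{-1}A))| \leq C|A - I|^{2q}$. If $\gamma = 1$, then $n - \tr A = \frac12 |A - I|^2$, and so $|p(\tr A) - b| \leq C|A-I|^{2q}$.

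After $D_k$ is rescaled to unit size, Lemma \ref{l:moments} applies with $a \leq C\rho_k^2$. It gives
$$\int |A - I|^{4q} \, d\mu^{D_k,t}_{x,\gamma x} \leq C \rho_k^{8q} t^{-n/2}.$$
By \eqref{e:exit}, the positive measure $\mu^{D_k,t}_{x,\gamma x} - \mu^{D_{k-1},t}_{x,\gamma x}$ has mass at most $Ct^{-n/2} e^{-\rho_k^2/Ct}$. By \eqref{e:aronson}, the same holds for $k = 0$ with nothing subtracted. The Cauchy--Schwarz inequality now bounds the integral of $|A-I|^{2q}$ by
$$C t^{-n/2} \sum_k \rho_k^{4q} e^{-\rho_k^2/Ct} + O(t^\infty) \leq C t^{2q - n/2},$$
uniformly in $x$. What remains of \eqref{e:fk} is $b$ times the integral of the diagonal heat kernels of the charts, and this has the stated expansion. At a fixed regular point the terms with $\gamma \neq 1$ are $O(t^\infty)$, which gives the last assertion.
\end{proof}

\begin{lemma}\label{l:curvature}
Let $p$ be non-negative on $[-n,n]$, with a zero of order exactly $m \geq 1$ at $n$. If $W_p(t) \leq \Lambda t^{2m - n/2}$ for small $t$, then $\int_O |\Rm|^{2m} \leq C(n,p) \Lambda$.
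\end{lemma}

\begin{proof}
Let $x$ be regular, and let $\ex$ denote expectation for the normalization of $\mu^t_{x,x}$. The local heat expansions on functions and on one-forms \cite{gilkeybook} first differ through the term $\frac{1}{12} \tr (\Omega_{ij}\Omega_{ij}) = -\frac1{12}|\Rm|^2$, where $\Omega$ is the curvature of the bundle. Therefore
$$\ex |A - I|^2 = 2\,\ex (n - \tr A) = \tfrac16 |\Rm|^2(x) \, t^2 + O(t^3).$$
Now $p(\tr A) \geq c|A-I|^{2m} - C|A-I|^{2m+2}$ on $\on$, and the last term has expectation $O(t^{2m+2})$ by Lemma \ref{l:expansion}. Jensen's inequality gives
$$\liminf_{t \to 0} \, t^{n/2 - 2m} \int p(\tr A) \, d\mu^t_{x,x} \geq c |\Rm|^{2m}(x).$$
Apply Fatou's lemma to \eqref{e:fk}.
\end{proof}

\subsection{The compactness theorem}

The orbifold version of the Cheeger--Gromov theorem will be used in the following form.

\begin{theorem}[{\cite[Section 4]{kl}}]\label{t:compact}
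A sequence of Riemannian $n$--orbifolds with uniform bounds on the diameter and on each $|\nabla^l \Rm|$, and with a uniform positive lower bound on the volume, has a smoothly convergent subsequence. In particular, the members of its tail are diffeomorphic as orbifolds.
\end{theorem}

\section{Regularity from holonomy}

In this section $p$ and $\Lambda$ are as in Theorem A, and $O$ satisfies $W_p(t) \leq \Lambda t^{3n/2}$ for $t \leq 1$. Constants depend only on $n$, $p$ and $\Lambda$, unless more is said.

Patches of a definite size will be built up from small ones by alternating two operations. The first shrinks a patch by a fixed factor, but makes it much more nearly Euclidean.

\begin{proposition}\label{p:improve}
There are $\eps_1, c_1, C_1 > 0$ such that, if $r, \eta \leq \eps_1$ and there is an $(r,\eta)$--patch at $x$, then there is a harmonic $\big(c_1 r, C_1(r^{3/2} + \eta^2)\big)$--patch at $x$.
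\end{proposition}

\begin{proof}
Let $\phi$ be the given patch, and put $\eps = r^{3/2} + \eta^2$. Rescale so that $\phi$ is defined on $B_1$, and write $g$ for $\phi^*g$. The hypothesis becomes $W_p(t) \leq \Lambda r^{3n} t^{3n/2}$ for $t \leq 1$.

For the first three steps, fix a ball $B \subset B_{3/4}$ of radius $s$, and rescale again so that $B$ has unit radius. Then
$$W_p(1) \leq \Lambda (rs)^{3n} \qquad\text{and}\qquad \|\partial g\|_{C^{0,1/4}(B)} \leq \eta s .$$

\textbf{Transport along some bridge is almost deterministic.}

Fix $\delta > 0$ so small that $p(\tr(\gamma^{-1}A)) \geq c|A - \gamma|^{2n}$ whenever $A$ and $\gamma$ are isometries between the same two tangent spaces of $B$, both within $\delta$ of $I$ as matrices.

Consider all triples $(x_1,x_2,\gamma)$, where $x_1, x_2 \in \frac12 B$ and $\gamma \co T_{x_1}B \to T_{x_2}B$ is an isometry with $|\gamma - I| \leq \delta$. Let $J$ be the infimum, over these triples, of $\ex\, p(\tr(\gamma^{-1}A))$. The expectation is for the normalization of $\mu^{B,1}_{x_1,x_2}$, whose mass is bounded above and below by \eqref{e:aronson}.

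Let $y \in O$ be regular, with $N(y) \geq 1$ preimages in $\frac12 B$. Identify $T_yO$ isometrically with $\rrr^n$. The differentials of $\phi$ at these preimages lie in a fixed compact subset of $\mathrm{GL}(n)$. By the pigeonhole principle, at least $cN(y)$ of them are so close together that the resulting maps $\gamma_j$ in \eqref{e:dominate} are within $\delta$ of $I$. Hence
$$\int p(\tr A) \, d\mu^1_{y,y} \geq c N(y) J .$$
Since $\int_O N(y) \, dy = \vol(\frac12 B) \geq c$, integration gives $J \leq C W_p(1)$. The multiplicity of the patch has dropped out.

Choose a triple with $\ex\, p(\tr(\gamma^{-1}A)) \leq C(rs)^{3n}$. By H\"older's inequality, the event $|A - I| \leq \delta$ contributes at most $C(rs)^3$ to $\ex|A - \gamma|^2$. On the complementary event the holonomy might lie near one of the other zeros of $p$. However, by Lemma \ref{l:moments} with $q = 4$, that event has probability at most $C(\eta s)^4$. Therefore
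\begin{equation}\label{e:deterministic}
\ex |A - \gamma|^2 \leq C \eps^2 s^3 .
\end{equation}

\textbf{Construct an almost parallel coframe.}

Identify $T_{x_2}B$ isometrically with $\rrr^n$, and define $\rrr^n$--valued one-forms on $B$ by
$$F_t(z) = \frac{1}{h^B_t(z,x_2)} \int A \, d\mu^{B,t}_{z,x_2}(A).$$
They are smooth, and have operator norm at most one. Let $X_t$ be the bridge from $x_1$ to $x_2$, and let $A_t$ be the transport along it. By the Markov property, $M_t = F_{1-t}(X_t) A_t$ is the conditional expectation of $A_1$ given the path up to time $t$. It is a bounded martingale, and by It\^o's formula its quadratic variation grows at the rate $2|\nabla F_{1-t}|^2(X_t)$. So \eqref{e:deterministic} gives
$$2\, \ex \int_0^1 |\nabla F_{1-t}|^2(X_t) \, dt \leq C\eps^2 s^3 \qquad\text{and}\qquad \ex |M_t - \gamma|^2 \leq C \eps^2 s^3 .$$
The second inequality says that $F_{1-t}(X_t)$ is close to an isometry. For $\frac13 \leq t \leq \frac23$ the density of $X_t$ is
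$$h^B_t(x_1,\cdot) \, h^B_{1-t}(\cdot,x_2) / h^B_1(x_1,x_2),$$
which is bounded below on $D = \frac12 B$. For some such $t$, then, the form $F = F_{1-t}$ satisfies
$$\int_D |\nabla F|^2 + |F^*g_0 - g|^2 \leq C\eps^2 s^3 .$$

\textbf{Integrate the coframe.}

The Hodge decomposition on a Euclidean ball gives $F = dw + e$ on $D$, with $\|e\|_{L^2} \leq C\|dF\|_{L^2}$. Let $u \co D \to \rrr^n$ be $g$--harmonic, with $w - u \in H^1_0(D)$. Then
$$\|d(w-u)\|^2_{L^2} = \langle dw, d(w-u) \rangle = \langle d^*F, w-u \rangle - \langle e, d(w-u) \rangle .$$
Both $dF$ and $d^*F$ are bounded by $C|\nabla F|$, and so $\|du - F\|_{L^2} \leq C\eps s^{3/2}$.

Now undo the second rescaling. Each such ball $D$, of radius $s/2$, carries a bounded form $F_D$ and a harmonic map $u_D$ with
\begin{equation}\label{e:frames}
\avg_D \left( s^2 |\nabla F_D|^2 + |F_D^*g_0 - g|^2 + |du_D - F_D|^2 \right) \leq C\eps^2 s^3 .
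\end{equation}
In particular, the tensor $T_D = g - u_D^*g_0$ satisfies $\avg_D |T_D| \leq C\eps s^{3/2}$.

\textbf{Compare the scales.}

Let $D' \subset D$ have half the radius of $D$. Write $F$ and $F'$ for the two forms, and $F^\dagger$ for the adjoint of $F$. The matrix-valued function $S = F'F^\dagger$ satisfies $|dS| \leq C(|\nabla F| + |\nabla F'|)$. By \eqref{e:frames} and the Poincar\'e inequality, $S$ is within $C\eps s^{3/2}$ of a constant, in the quadratic mean on $D'$. As $F$ and $F'$ are equally close to isometries, this constant may be taken to be some $Q \in \on$. Since
$$F' - QF = (S - Q)F + F'(I - F^\dagger F),$$
it follows that $\avg_{D'} |du_{D'} - Q\,du_D|^2 \leq C\eps^2 s^3$.

The maps $u_{D'}$ and $Qu_D$ are harmonic. By the interior Schauder estimates, on $\frac12 D'$ the scaled norms of $du_D$ and $du_{D'}$ are at most $C$, and that of $du_{D'} - Q\,du_D$ is at most $C\eps s^{3/2}$. Replacing $u_D$ by $Qu_D$ does not change $T_D$. Hence $T_D - T_{D'}$ has scaled norm at most $C\eps s^{3/2}$ on $\frac12 D'$, and so
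\begin{equation}\label{e:step}
\|T_D - T_{D'}\|_{C^{1,1/4}(\frac12 D')} \leq C \eps s^{1/4}.
\end{equation}

Put $D_0 = B_{1/4}$, $u = u_{D_0}$ and $T = T_{D_0}$. For $y \in B_{1/8}$ and $k \geq 1$, let $D_k = B(y,2^{-k-2})$. Summing \eqref{e:step} along this chain shows that $T - T_{D_k}$ has $C^{1,1/4}$ norm at most $C\eps$ on $\frac12 D_k$. Let $P$ be its first order Taylor polynomial at $y$. Then
$$\avg_{\frac12 D_k} |T - P| \leq C\eps \, 2^{-5k/4} + \avg_{\frac12 D_k} |T_{D_k}| \leq C\eps \, 2^{-5k/4}.$$
This holds for all $y$ and $k$, and $\|T\|_{L^1} \leq C\eps$. Campanato's characterization of H\"older spaces \cite{campanato} therefore gives $\|T\|_{C^{1,1/4}(B_{1/16})} \leq C\eps$.

\textbf{Change coordinates.}

Normalize so that $u(0) = 0$. On $B_{1/16}$ the map $u$ is bounded in $C^{2,1/4}$, and $u^*g_0 = g - T$ is uniformly positive if $\eps_1$ is small. So $u$ has an inverse on a ball $B_{c_1}$ of definite size, which is also bounded in $C^{2,1/4}$. The patch $\phi \circ u^{-1}$ is harmonic, and its metric is $g_0 + (u^{-1})^*T$.
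\end{proof}

The second operation enlarges patches at a linear cost. It makes no use of holonomy, and its proof is left to Section \ref{s:extend}.

\begin{proposition}\label{p:extend}
For every $R \geq 1$ there are $\eps_2, C_2 > 0$, depending only on $n$ and $R$, with the following property. If $\eps \leq \eps_2$ and every point of a Riemannian orbifold has a harmonic $(r,\eps)$--patch, then every point has an $(Rr, C_2\eps)$--patch.
\end{proposition}

\begin{proof}[Proof of Theorem A]
Constants may now depend on $v$ as well.

\textbf{The patches have a definite size.}

Take $R = 2/c_1$ in Proposition \ref{p:extend}. Choose first $\eta \leq \eps_1$ and then $r_0 \leq \eps_1$ so small that $\eps = C_1(r_0^{3/2} + \eta^2)$ satisfies $\eps \leq \eps_2$ and $C_2\eps \leq \eta$. By the two propositions, if $r \leq r_0$ and every point has an $(r,\eta)$--patch, then every point has a $(2r,\eta)$--patch. The hypothesis holds for some $r > 0$ depending on $O$. By repeated doubling, every point has an $(r_0,\eta)$--patch.

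\textbf{The volume is doubling.}

Let $\rho = r_0/10$, let $\phi$ be an $(r_0,\eta)$--patch at $x$, and let $f \geq 0$ be a function on $O$. Each $y \in B(x,4\rho)$ has a preimage in $B_{5\rho}$. Comparison with the Dirichlet heat kernel of the patch gives
$$(e^{r_0^2 \Delta} f)(y) \geq c \int_{B_{5\rho}} f \circ \phi .$$
The heat flow preserves the integral of $f$, so integration over $y$ yields
\begin{equation}\label{e:multiplicity}
\vol B(x,4\rho) \int_{B_{5\rho}} f \circ \phi \leq C \int_O f .
\end{equation}
Taking $f$ to be the characteristic function of $B(x,\rho)$ shows that
\begin{equation}\label{e:doubling}
\vol B(x,4\rho) \leq C \vol B(x,\rho).
\end{equation}

\textbf{There is no collapse.}

Let $x_1, \ldots, x_N$ be a maximal $4\rho$--separated subset of $O$. The functions $\max(2\rho - \dist(x_i,\cdot), 0)$ are non-zero on disjoint sets, and by \eqref{e:doubling} their Rayleigh quotients are at most $C$. So there are $N$ eigenvalues which are at most $C$, and $N \leq e^C Z_0(1)$. This bounds the diameter.

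One of the balls $B(x_i,4\rho)$ has volume at least $v/N$. By \eqref{e:doubling}, balls of radius $4\rho$ whose centers are at most $\rho$ apart have comparable volume. Since the diameter is bounded, all of them have volume at least $c$. Thus \eqref{e:multiplicity} becomes
\begin{equation}\label{e:pullback}
\int_{B_{5\rho}} f \circ \phi \leq C \int_O f .
\end{equation}
Near the origin, $\phi$ covers almost every point as many times as the order of the local group at $x$. That order is therefore bounded.

The orbifold is covered by the images of $B_{5\rho}$ under $N$ patches. Put $\nu = n+1$, so as to include the case $n = 2$. The Euclidean Sobolev inequality on these balls, together with \eqref{e:pullback}, gives
\begin{equation}\label{e:sobolev}
\|f\|_{2\nu/(\nu-2)}^2 \leq C \left( \|df\|_2^2 + \|f\|_2^2 \right)
\end{equation}
for all $f$ on $O$. Finally, Lemma \ref{l:curvature} bounds $\int |\Rm|^{2n}$.

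\textbf{Smooth the metric.}

The remaining argument follows \cite{yang}. Let $g(t)$ be the Ricci flow from $g$. Short time existence, continuation while the curvature is bounded, and Shi's estimates all hold on closed orbifolds \cite[Section 5]{kl}. Restrict to the largest interval in $[0,1]$ on which the flow exists and $\frac12 g \leq g(t) \leq 2g$. On this interval \eqref{e:sobolev} holds uniformly.

The function $f = |\Rm|$ satisfies $\partial_t f \leq \Delta f + Cf^2$. Put $q = 2n$. For $\sigma \geq q$, integration by parts and H\"older's inequality give
$$\frac{d}{dt} \int f^\sigma + \int |df^{\sigma/2}|^2 \leq C\sigma \int f^{\sigma+1} \leq C\sigma \|f\|_q \, \|f^{\sigma/2}\|^2_{2q/(q-1)} .$$
Let $\kappa = \nu/2q < 1$. Interpolating the last norm between $L^2$ and the left side of \eqref{e:sobolev}, one obtains
$$\frac{d}{dt} \int f^\sigma + \frac12 \int |df^{\sigma/2}|^2 \leq C \left( 1 + \sigma \|f\|_q \right)^{1/(1-\kappa)} \int f^\sigma .$$
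The case $\sigma = q$ shows that $\|f\|_q$ remains bounded for a definite time. Moser iteration then gives $|\Rm| \leq Ct^{-\kappa}$ during that time.

Since this bound is integrable, the flow exists and satisfies $\frac12 g \leq g(t) \leq 2g$ up to a time $t_0 > 0$ which does not depend on $O$. By Shi's estimates, all derivatives of the curvature of $g(t_0)$ are bounded. Its diameter and volume are comparable to those of $g$. By Theorem \ref{t:compact}, there can be no infinite sequence of pairwise non-diffeomorphic orbifolds in the class.
\end{proof}

\section{Isospectral orbifolds}

\begin{proof}[Proof of Theorem B]
Let $\theta_1, \ldots, \theta_d$ be the singular traces of $O$, and let
$$p(\theta) = (n - \theta)^n \prod_{i=1}^d (\theta - \theta_i)^{2n}.$$
This has degree $n(2d+1)$, and is of the kind required by Theorem A. By Lemma \ref{l:expansion}, with $b = 0$ and $q = n$, there is a $\Lambda$ such that $O$ satisfies $W_p(t) \leq \Lambda t^{3n/2}$ for $t \leq 1$. Increase $\Lambda$ so that $Z_0(1) \leq \Lambda$.

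Any orbifold with the same spectra up to order $n(2d+1)$ has the same functions $W_p$ and $Z_0$. By Weyl's formula \cite{farsi}, it also has the same dimension and volume. So all of these orbifolds lie in one class to which Theorem A applies.
\end{proof}

The proof of Corollary C uses Gilkey's description of the leading terms of the heat invariants \cite{gilkey}, in the manner of \cite{ops,bpp,zhou}. For $j \geq 3$ and $l = j-2$, there are constants $b_j, b_j' > 0$ such that
\begin{equation}\label{e:gilkey}
(-1)^j a_j(O) = \int_O b_j |\nabla^l \Ric|^2 + b_j' |\nabla^l \mathrm{scal}|^2 + \cdots .
\end{equation}
The omitted terms are universal contractions of $\nabla^{i_1}\Rm \otimes \cdots \otimes \nabla^{i_k}\Rm$, with $k \geq 3$ and $\sum (i_\alpha + 2) = 2j$. This is a local identity modulo divergences, and so it is valid on closed orbifolds.

\begin{lemma}\label{l:bootstrap}
For $j \geq 3$, $\int |\nabla^{j-2}\Rm|^2 \leq C(n,j) \left( |a_j(O)| + \int |\Rm|^j \right)$.
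\end{lemma}

\begin{proof}
By the second Bianchi identity and integration by parts, $\int |\nabla^l \Rm|^2$ is at most $C\int |\nabla^l \Ric|^2$, up to terms of the kind omitted in \eqref{e:gilkey}. After further integration by parts, one may assume that every $i_\alpha \leq l$ in these terms.

Let $N_i$ be the norm of $\nabla^i \Rm$ in $L^{2j/(i+2)}$. Hamilton's interpolation inequality \cite[Section 12]{hamilton}, whose proof is an integration by parts, gives $N_i^2 \leq C N_{i-1}N_{i+1}$ for $0 < i < l$. Hence $N_i \leq C N_0^{1-i/l} N_l^{i/l}$. By H\"older's inequality, each omitted term is at most $C N_0^{k-\beta} N_l^{\beta}$, where $\beta = (2j-2k)/l < 2$. Since $2(k-\beta)/(2-\beta) = j$, Young's inequality bounds this by an arbitrarily small multiple of $N_l^2$ plus $CN_0^j$.
\end{proof}

\begin{proof}[Proof of Corollary C]
Let $\mathcal{I}$ be the set in question. By the proof of Theorem B it lies in one of the classes of Theorem A, so the orders of the local groups are bounded on $\mathcal{I}$. The singular traces of all its members therefore lie in a single finite set $\Theta \subset [-n,n)$.

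For each $m$, apply Lemma \ref{l:expansion} to $O$ and the polynomial
$$(n-\theta)^m \prod_{\theta' \in \Theta} (\theta - \theta')^{2m}.$$
The resulting bound on $W_p$ is shared by all members of $\mathcal{I}$. By Lemma \ref{l:curvature}, $\int |\Rm|^{2m}$ is bounded on $\mathcal{I}$.

Next, for each $q$, use Hermite interpolation to find a polynomial $p$ such that $p - 1$ vanishes to order $q$ at $n$ and $p$ vanishes to order $2q$ on $\Theta$. Lemma \ref{l:expansion} applies to every member of $\mathcal{I}$, and shows that each $a_j$ is constant on $\mathcal{I}$. By Lemma \ref{l:bootstrap}, each $\int |\nabla^l \Rm|^2$ is bounded.

In an $(r_0,\eta)$--patch $\phi$, the functions $f_l = |\nabla^l \Rm| \circ \phi$ are bounded in $L^2(B_{5\rho})$ by \eqref{e:pullback}, and satisfy $|df_l| \leq 2f_{l+1}$. Repeated use of the Euclidean Sobolev inequality bounds each of them pointwise. By Theorem \ref{t:compact}, every sequence in $\mathcal{I}$ has a smoothly convergent subsequence. Eigenvalues are continuous under smooth convergence, so the limit belongs to $\mathcal{I}$.
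\end{proof}

\section{Extension of patches}\label{s:extend}

This section proves Proposition \ref{p:extend}. The large patch is assembled one small piece at a time. As the orbifold may be collapsed, there is no canonical way to lift one patch through another, and different choices need not agree. The difficulty is avoided by keeping the domain convex, so that each new piece is attached along a single lift.

\begin{lemma}\label{l:chain}
There are compact convex sets $K_0 \subsetneq K_1 \subsetneq \cdots \subsetneq K_N = \bar B_R$ such that $0 \in K_0 \subset B_{1/100}$ and each $K_{k+1} \setminus K_k$ has diameter at most $1/100$.
\end{lemma}

\begin{proof}
Work downwards from $\bar B_R$, and put $\delta = 1/100$. Suppose that the current set lies in $\bar B_s$, with $s \geq \delta$. A supporting half-space of the ball of radius $(s^2 - \delta^2/4)^{1/2}$ removes from $\bar B_s$ a cap of diameter $\delta$. Intersect with finitely many such half-spaces in turn, chosen so that what remains lies in the ball of radius $(s^2 - \delta^2/8)^{1/2}$. Repeat until the radius is less than $\delta$, omitting any step which removes nothing.
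\end{proof}

\begin{proof}[Proof of Proposition \ref{p:extend}]
Rescale so that $r = 1$, and fix $x \in O$. Let $s_k = 3^{-k}/100$, and let $U_k$ be the open $s_k$--neighborhood of $K_k$. It is claimed that, for small enough $\eps$, there are patches $\Phi_k \co U_k \to O$ with $\Phi_k(0) = x$ and
$$\|\Phi_k^*g - g_0\|_{C^{1,1/4}(U_k)} \leq C\eps .$$
The constant changes with $k$, but there are only $N$ steps, and all of the domains depend only on $n$ and $R$. The case $k = N$ proves the proposition.

Let $\Phi_0$ be the restriction of the given patch at $x$, and suppose that $\Phi_k$ has been constructed. Choose $z \in K_k$ in the closure of $K_{k+1} \setminus K_k$, and let $\phi$ be a harmonic $(1,\eps)$--patch at $\Phi_k(z)$. On the convex set $D = U_k \cap B(z,1/5)$, Lemma \ref{l:lift} gives a local isometry $\tau$ with $\phi \circ \tau = \Phi_k$ and $\tau(z) = 0$.

Both metrics are within $C\eps$ of $g_0$, so $d\tau$ is everywhere within $C\eps$ of one component of $\on$. The rigidity theorem of Friesecke, James and M\"uller \cite[Theorem 3.1]{fjm} states that, on a bounded Lipschitz domain, the $L^2$ distance of a gradient from a single rotation is bounded by a constant times its $L^2$ distance from $\mathrm{SO}(n)$. Hence there is a Euclidean motion $L$ with $\|\tau - L\|_{H^1(D)} \leq C\eps$.

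Since $\phi$ is harmonic, the components of $\tau$ are harmonic for $\Phi_k^*g$. The Laplacian of $L$ in this metric has $C^{0,1/4}$ norm at most $C\eps$. By the interior Schauder estimates,
$$\|\tau - L\|_{C^{2,1/4}(D')} \leq C\eps, \qquad D' = \left\{ w \in B(z,1/10) : \dist(w,K_k) < \tfrac34 s_k \right\}.$$

Let $\zeta$ be a fixed smooth function which equals one within $\frac12 s_k$ of $K_k$, and is supported within $\frac23 s_k$ of $K_k$. On $U_{k+1}$, define
$$\Phi_{k+1} = \begin{cases} \Phi_k & \text{where } \dist(\cdot,K_k) < \frac12 s_k, \\ \phi \circ \big( L + \zeta(\tau - L) \big) & \text{in } B(z,1/10). \end{cases}$$
The two formulae agree where both apply. Every point of $U_{k+1}$ is either within $\frac13 s_k$ of $K_k$ or within $1/20$ of $z$, so the two regions cover $U_{k+1}$ with a definite Lebesgue number.

The map $L + \zeta(\tau - L)$ is $C\eps$--close to $L$ in $C^{2,1/4}$ on $B(z,1/10)$, and $|L(z)| \leq C\eps$. For small $\eps$ it is therefore a local diffeomorphism into $B_{1/2}$, and it pulls $\phi^*g$ back to a metric which is $C\eps$--close to $g_0$ in $C^{1,1/4}$. Thus $\Phi_{k+1}$ is a patch satisfying the required estimate, and $\Phi_{k+1}(0) = x$.
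\end{proof}

\end{document}
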